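\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Do}{\Delta^\circ}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Two Actions Suffice: Divisibility and\\ Dynamic Non-Bayesian Persuasion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When can a sender profit from delivering information in installments? \citet{kobayashi} shows that timing never matters exactly when the receiver's updating rule is divisible, provided that the rule is injective and satisfies prior independence under certainty. We remove both provisos and ask instead only that full disclosure not lead to the same belief in all states. Every non-divisible rule then gives the sender a strict gain in an environment with just two actions. Neither this condition nor continuity can be dropped. For injective rules, divisibility is also the exact condition when the sender's preferences are state-independent, and weak divisibility coincides with divisibility.
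\end{abstract}

\section{Introduction}

A receiver who departs from Bayes' rule may reach different conclusions from the same evidence, depending on how it is split over time. A sender may be able to exploit this, in which case a static model understates his value. It is therefore useful to know for which updating rules the static model is safe.

\citet{kobayashi} studies this question for the systematic distortions of \citet{dcz}. His main theorem says that the static and dynamic values agree in all environments if and only if the rule is \textit{divisible} in the sense of \citet{cripps}: two signals have the same effect whether they arrive together or in turn. Besides continuity and a support condition, the theorem has two substantive hypotheses. Injectivity excludes receivers who ignore weak evidence or cap the force of strong evidence. Prior independence under certainty excludes linear underreaction. Moreover, the environment that detects a failure of divisibility is a rich one, in which the receiver reports her entire belief. This leaves open whether the static model might be safe for many more rules when the receiver only accepts or rejects.

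Our main result (Theorem \ref{thm:main}) addresses all three points. We replace the two hypotheses by \textit{responsiveness}, which says that at least two states lead to different beliefs when the state is disclosed. A responsive rule is divisible if and only if the sender does not gain from dynamic persuasion in any environment with \textit{two actions}. This holds for any number of states, although a binary choice reveals only on which side of a hyperplane the receiver's belief lies. Prior independence under certainty and injectivity on full-support posteriors become conclusions (Corollary \ref{cor:form}).

We then turn to senders with state-independent preferences. Here Theorem 2 of \citet{kobayashi} adds the axiom that uninformative signals do not move beliefs, and arrives at a condition called weak divisibility. Theorem \ref{thm:si} shows that for injective rules no added axiom is needed and that the condition is divisibility itself. With the axiom, two actions again suffice. Weak divisibility turns out to be the same as divisibility (Corollary \ref{cor:weak}).

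One might hope to dispense with responsiveness too, but the resulting statement is false (Proposition \ref{prop:tight}). For rules under which uninformative signals do not move beliefs, Theorem \ref{thm:pool} gives the exact condition that replaces divisibility.

\textit{Related Literature}.
The static model is due to \citet{kg} for a Bayesian receiver and to \citet{dcz} for a systematically distorted one. \citet{cripps} introduces divisibility and derives, under further axioms, the functional form in Corollary \ref{cor:form}.

The closest paper is \citet{kobayashi}, whose model we use. The sufficiency of divisibility is his result. So are the scoring-rule device and the affine identity that open our proof of Theorem \ref{thm:si} (see his Lemma 10). We reprove these for completeness. \citet{yy} also characterize the irrelevance of timing by divisibility, allowing the designer's objective to be a general function of both players' posteriors. Our necessity results use only expected-utility senders and few actions.

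\citet{ad} construct gains from sequential persuasion in several classes of environments, including two-action ones. They allow any finite number of rounds and consider receivers who never rule out a state and who eventually learn. One step in our proof of Theorem \ref{thm:si} uses their idea that a receiver who retains doubt can be approached again after a rejection.

\section{Framework}\label{sec:model}

We restate the model of \citet{kobayashi} in terms of likelihood vectors.

\subsection{Environment}

Fix a finite state space $\Theta$ with $n\ge2$ elements. Write $\Delta$ for the set of beliefs, $\Do$ for those with full support, and $\partial\Delta:=\Delta\setminus\Do$. Let $\delta_\theta$ be the $\theta$-th unit vector and $\one$ the vector of ones. Products of vectors are taken coordinatewise.

An \textbf{environment} consists of a common prior $p\in\Do$, a compact metrizable action set $A$, and continuous utilities $u,v:A\times\Theta\to\mathbb R$ for the receiver and the sender. At belief $y$ the receiver takes an action $\hat a(y)$ that maximizes $\sum_\theta y_\theta u(a,\theta)$. The environment is \textbf{state-independent} if $v$ does not depend on $\theta$. In that case ties go in the sender's favor. Otherwise, our results hold for every selection $\hat a$.

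\subsection{Static persuasion}

A \textbf{signal} is a nonzero vector $\ell\in\mathbb R^\Theta_+$. An \textbf{experiment} is a finite family of signals that sum to $\one$; the coordinate $\ell_\theta$ is then the probability of $\ell$ in state $\theta$.

A \textbf{distortion rule} $D$ specifies the belief $D_z(q)\in\Delta$ that the receiver adopts when her prior is $z\in\Delta$ and the Bayesian posterior is $q$. Her belief after a signal $\ell$ with $\ip z\ell>0$ is therefore
\[
  U_z(\ell):=D_z\!\left(\frac{z\ell}{\ip z\ell}\right).
\]
Rescaling $\ell$ does not change $U_z(\ell)$, so we often normalize signals to lie in $\Delta$. For example, the rule of \citet{grether} has $U_z(\ell)\propto z^\alpha\ell^\beta$ with $\alpha,\beta>0$, and linear underreaction has $D_z(q)=\lambda q+(1-\lambda)z$ with $\lambda\in(0,1)$.

The sender is Bayesian. His payoff from the experiment $(\ell^s)_s$ is
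\[
  \sum_s\sum_\theta p_\theta\,\ell^s_\theta\; v\bigl(\hat a(U_p(\ell^s)),\theta\bigr).
\]
Let $\mathcal V^1$ be the set of these payoffs.

\subsection{Dynamic persuasion}

A dynamic strategy consists of a first experiment $(\ell^s)_s$ and, for each $s$, a second experiment $(m^{s,t})_t$. The receiver updates to $z^s=U_p(\ell^s)$, treats $z^s$ as her prior for the second signal, and then acts. The sender's payoff is
\[
  \sum_{s,t:\ \ell^sm^{s,t}\neq0}\ \sum_\theta p_\theta\,\ell^s_\theta\, m^{s,t}_\theta\; v\bigl(\hat a(U_{z^s}(m^{s,t})),\theta\bigr).
\]
The support condition in Definition \ref{dfn:adm} below ensures that the second update is defined. Let $\mathcal V^2$ be the set of these payoffs. The sender \textbf{gains} in an environment if $\sup\mathcal V^2>\sup\mathcal V^1$.

\section{Motivating Example: A Receiver Who Ignores Weak Evidence}\label{sec:example}

Let $\Theta=\{0,1\}$. After a signal with likelihood ratio $L=\ell_1/\ell_0$, the receiver multiplies her odds on state $1$ by
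\[
  \psi(L)=\begin{cases}2L&\text{if }L\le 1/2,\\ 1&\text{if }1/2\le L\le2,\\ L/2&\text{if }L\ge2.\end{cases}
\]
This rule is not injective. The prior probability of state $1$ is $1/4$, and the receiver chooses $a\in\{0,1\}$ to match the state. Think of her as a buyer who wants only high quality. The seller earns $v(1,0)=2$ on a low-quality sale, $v(1,1)=-1$ on a high-quality sale, and $0$ if there is no sale.

A single signal $\ell$ produces a sale only if $L\ge6$, and then contributes $(6\ell_0-\ell_1)/4\le0$ to the seller's payoff. The static value is thus $0$.

Now let the first experiment consist of $\ell=(\frac12,\frac14)$ and $\one-\ell$. The buyer ignores both signals. After $\one-\ell$ the seller reveals nothing. After $\ell$ he uses $m=(\frac1{16},\frac12)$ and $\one-m$. A sale occurs exactly after $\ell$ and $m$. Since $\ell m=(\frac1{32},\frac18)$, the seller earns $1/64$.

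The seller gains because two steps produce a sale on combined evidence that no single experiment could make sufficient. The next section shows that a test of this kind detects every failure of divisibility.

\section{Characterization Results}\label{sec:results}

We work with the following class of rules.

\begin{dfn}\label{dfn:adm}
A distortion rule is \textbf{admissible} if it satisfies:
\begin{enumerate}
  \item \textbf{Non-decreasing support}: $\supp\ell\subseteq\supp U_p(\ell)$ for every $p\in\Do$ and every signal $\ell$.
  \item \textbf{Continuity}: $(z,m)\mapsto U_z(m)$ is continuous on the set of pairs with $\ip zm>0$ and $z\in\Do\cup\{U_p(\ell):p\in\Do,\ \ell\in\Delta\}$.
\end{enumerate}
\end{dfn}

These are the first two regularity conditions of \citet{kobayashi}, with continuity stated at every prior the receiver can hold during the game.\footnote{He states continuity only at full-support priors, but the proof of his Lemma 3 also uses it at first-step beliefs in $\partial\Delta$. Some condition there is needed for divisibility to be sufficient. If the receiver is Bayesian at full-support priors but moves to $\delta_1$ from every degenerate prior, then disclosing the state first leads her to $\delta_1$ for sure. Our proofs of $4\Rightarrow1$ in Theorem \ref{thm:main} and $2\Rightarrow1$ in Theorem \ref{thm:si} use continuity only at full-support priors.} His third condition is that the rule be \textbf{injective}: $D_p$ is one-to-one for each $p\in\Do$. His main theorem also assumes \textbf{prior independence under certainty}: $D_p(\delta_\theta)=D_{D_p(q)}(\delta_\theta)$ for all $p,q\in\Do$ and all $\theta$. We replace both by a weak consequence of injectivity.

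\begin{dfn}
A distortion rule is \textbf{responsive} if for every $p\in\Do$ there are states $\theta,\theta'$ with $D_p(\delta_\theta)\neq D_p(\delta_{\theta'})$.
\end{dfn}

Grether's rule, linear underreaction, and the rule of Section \ref{sec:example} are all admissible and responsive.

\begin{dfn}
A distortion rule is \textbf{divisible} if $U_{U_p(\ell)}(m)=U_p(\ell m)$ for all $p,\ell,m\in\Do$.
\end{dfn}

This is the definition in \citet{kobayashi}, whose Bayesian posteriors are $q\propto p\ell$ and $r\propto p\ell m$.

\begin{thm}\label{thm:main}
Let $D$ be admissible and responsive. The following are equivalent:
\begin{enumerate}
  \item $D$ is divisible.
  \item $\mathcal V^1=\mathcal V^2$ in every environment.
  \item $\sup\mathcal V^1=\sup\mathcal V^2$ in every environment.
  \item The sender does not gain in any environment with two actions.
\end{enumerate}
\end{thm}

\textit{Proof Sketch}. The work lies in $4\Rightarrow1$. The test of Section \ref{sec:example} shows, roughly, that if $\ell$ followed by $m$ leads into a half-space, then $\ell m$ is a sum of signals that each lead into that half-space. In the interior of the simplex this says little, because $U_p$ may be far from linear. We therefore argue from the boundary.

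A signal that reveals the state is not a sum of other kinds of signals. Using this, we show that a signal that rules out a state must make the receiver rule out a state. Brouwer's theorem then implies that every full-support belief can be reached from every other in one step. Finally, thin half-spaces along an edge of the simplex bound each likelihood ratio of any signal that leads from $p$ to $z$. Because one can also go from $z$ to $p$, the bounds are tight, and they multiply along paths. This gives divisibility.

\medskip
The proof also yields the functional form of \citet{cripps}, without the injectivity and surjectivity assumed in Proposition 2 of \citet{kobayashi}.

\begin{cor}\label{cor:form}
Let $D$ be admissible, responsive, and divisible. Then $D_p(\delta_\theta)=\delta_\theta$ for all $p\in\Do$ and all $\theta$, and there is a homeomorphism $F$ of $\Do$ such that
\[
  U_p(\ell)=F^{-1}\!\left(\frac{F(p)\ell}{\ip{F(p)}\ell}\right)\quad\text{for all }p,\ell\in\Do.
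\]
\end{cor}

Hence a responsive receiver can be exploited in a binary decision if, at some full-support prior, she doubts a disclosed state, reacts to an uninformative signal, or treats two distinct signals in $\Do$ alike.

\subsection{Characterization with State-Independent Preferences}

The environments behind Theorem \ref{thm:main} give the sender a stake in the state. For injective rules this can be avoided. Following \citet{kobayashi}, a rule satisfies \textbf{invariance under no information} if $D_p(p)=p$ for all $p\in\Do$.

\begin{thm}\label{thm:si}
Let $D$ be admissible and injective. The following are equivalent:
\begin{enumerate}
  \item $D$ is divisible.
  \item The sender does not gain in any state-independent environment with finitely many actions.
\end{enumerate}
If $D$ satisfies invariance under no information, they are also equivalent to:
\begin{enumerate}
  \setcounter{enumi}{2}
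  \item The sender does not gain in any state-independent environment with two actions.
\end{enumerate}
\end{thm}

\citet{kobayashi} calls an injective rule \textbf{weakly divisible} if it satisfies invariance under no information and, for all $p,\ell\in\Do$, some full-rank column-stochastic matrix $M$ satisfies
\[
  U_{U_p(\ell)}(m)=D_p\!\left(M\,\frac{p\ell m}{\ip{p\ell}m}\right)\quad\text{for every signal }m.
\]
The matrix adds no generality.

\begin{cor}\label{cor:weak}
An admissible injective rule is weakly divisible if and only if it is divisible.
\end{cor}

\subsection{Characterization without Responsiveness}

Without responsiveness, the sender may be able to imitate a two-step history with several one-step signals, even if he cannot do so with one. Call $z\in\Do$ \textbf{absorbing} if $U_z$ is constant.

\begin{dfn}
A distortion rule is \textbf{divisible up to pooling} if, for all $p,\ell,m\in\Do$ such that $z=U_p(\ell)$ is not absorbing, $\ell m$ is a finite sum of signals $k$ with $U_p(k)=U_z(m)$.
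\end{dfn}

\begin{thm}\label{thm:pool}
Let $D$ be admissible and satisfy invariance under no information. The following are equivalent:
\begin{enumerate}
  \item $D$ is divisible up to pooling.
  \item $\mathcal V^1=\mathcal V^2$ in every environment.
  \item The sender does not gain in any environment with $n+1$ actions.
\end{enumerate}
\end{thm}

\section{Discussion}

\subsection{Tightness of the Assumptions}

Neither responsiveness nor continuity can be removed from Theorem \ref{thm:main}. Nor can invariance under no information be removed from the last part of Theorem \ref{thm:si}.

\begin{prop}\label{prop:tight}
There is a non-divisible rule of each of the following kinds.
\begin{enumerate}
  \item For any $n$: the rule is admissible, satisfies prior independence under certainty and invariance under no information, and has $\mathcal V^1=\mathcal V^2$ in every environment.
  \item For $n=2$: the rule is responsive, has non-decreasing support, and has $\sup\mathcal V^1=\sup\mathcal V^2$ in every environment.
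  \item For $n=2$: the rule is admissible and injective, satisfies prior independence under certainty, and has $\sup\mathcal V^1=\sup\mathcal V^2$ in every state-independent environment with two actions.
\end{enumerate}
\end{prop}

We leave two questions open. We do not determine how many actions statement 2 of Theorem \ref{thm:si} requires, beyond showing that two are too few. We also do not characterize the rules that fail both responsiveness and invariance under no information.

\subsection{The Role of the Prior}

Theorem \ref{thm:main} finds a gain at some prior. For injective rules, allowing more actions gives a gain at every prior.

\begin{prop}\label{prop:prior}
Let $D$ be admissible, injective, and not divisible. For every $p\in\Do$, the sender gains in some environment with prior $p$ and $n+1$ actions.
\end{prop}

\appendix

\section{Proofs and Lemmas}

\subsection{Preliminary Results}

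The rule $D$ is admissible unless stated otherwise. For $p\in\Do$, let
\[
  h(p):=U_p(\one),\qquad y^\theta(p):=U_p(\delta_\theta),\qquad J_p:=U_p(\Delta).
\]
The set $J_p$ is compact and connected. Non-decreasing support gives $U_p(\Do)\subseteq\Do$, and in particular $h(p)\in\Do$. Every affine function on $\Delta$ has the form $\ip b\cdot$.

For a closed set $H\subseteq\Delta$, let $K_p(H)$ be the convex cone of finite sums of signals $k$ with $U_p(k)\in H$, including the empty sum $0$. We write $K_p(y)$ for $K_p(\{y\})$. Two facts will be used often.
\begin{itemize}
  \item[(K1)] If $\delta_\theta\in K_p(H)$, then $y^\theta(p)\in H$.
  \item[(K2)] Suppose that $x^t\in K_p(H^t)$, that $x^t\to x$, and that all limit points of sequences with $t$-th term in $H^t$ lie in $H$. Then $x\in K_p(H)$.
\end{itemize}
Fact (K1) holds because each nonnegative summand of $\delta_\theta$ is a multiple of $\delta_\theta$. For (K2), Carath\'eodory's theorem writes $x^t$ as a sum of at most $n$ signals leading into $H^t$. These are bounded, so they converge along a subsequence, and each nonzero limit leads into $H$. In particular, $K_p(H)$ is closed.

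\begin{lem}\label{lem:nested}
Suppose the sender does not gain in any state-independent environment with prior $p$ and two actions. Then $J_z\subseteq\conv J_p$ for every $z\in J_p\cap\Do$.
\end{lem}

\begin{proof}
Otherwise there are $b\in\mathbb R^\Theta$ and $m\in\Delta$ such that $\ip b\cdot<0$ on $J_p$ and $\ip b{U_z(m)}>0$. By continuity we may take $m\in\Do$. Let $A=\{0,1\}$, $u(a,\theta)=ab_\theta$, and $v(a,\theta)=a$. The static value is $0$. Write $z=U_p(\ell)$ with $\ell\in\Delta$. Using $\{\ell/2,\one-\ell/2\}$ and then $\{m,\one-m\}$ induces action $1$ with positive probability, so the sender gains.
\end{proof}

\begin{lem}\label{lem:test}
Let $H=\{y\in\Delta:\ip{b^i}y\ge0\text{ for }i=1,\dots,N\}$. Suppose the sender does not gain in any environment with prior $p$ and $N+1$ actions. Let $\ell,m$ be signals with $z:=U_p(\ell)\in\Do$, and suppose that
\begin{enumerate}
  \item $\ip{b^i}{U_z(m)}>0$ for all $i$;
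  \item $h(h(p))\notin H$;
  \item either $h(z)\notin H$ or $m=\one$.
\end{enumerate}
Then $\ell m\in K_p(H)$.
\end{lem}

\begin{proof}
Otherwise there is $w\in\mathbb R^\Theta$ with $\ip w{\ell m}>0$ and $\ip w\cdot\le0$ on $K_p(H)$. Let $A=\{0,1,\dots,N\}$ and, for $i\geq1$,
\[
  u(0,\theta)=0,\qquad u(i,\theta)=-b^i_\theta,\qquad v(0,\theta)=w_\theta/p_\theta,\qquad v(i,\theta)=0.
\]
Action $0$ is optimal only on $H$, and it is uniquely optimal at $U_z(m)$. In a static experiment, a signal $k$ that induces action $0$ lies in $K_p(H)$ and contributes $\ip wk\le0$. Other signals contribute $0$. Thus $\sup\mathcal V^1\le0$.

For small $\varepsilon>0$, take the first experiment $\{\varepsilon\ell,\one-\varepsilon\ell\}$. After $\one-\varepsilon\ell$, reveal nothing. The resulting belief $h(U_p(\one-\varepsilon\ell))$ tends to $h(h(p))$, so it lies outside $H$ for small $\varepsilon$. If $m=\one$, reveal nothing after $\varepsilon\ell$ either; the payoff is $\varepsilon\ip w{\ell m}>0$. Otherwise use $\{\varepsilon m,\one-\varepsilon m\}$ after $\varepsilon\ell$. Since $U_z(\one-\varepsilon m)\to h(z)\notin H$, the payoff is $\varepsilon^2\ip w{\ell m}>0$ for small $\varepsilon$. In both cases the sender gains.
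\end{proof}

\begin{lem}\label{lem:point}
Suppose the sender does not gain in any environment with prior $p$ and $n+1$ actions. If $z=U_p(\ell)\in\Do$ and $y=U_z(m)\notin\{h(h(p)),h(z)\}$, then $\ell m\in K_p(y)$.
\end{lem}

\begin{proof}
The sets $H^t=\{x\in\Delta:x_\theta\ge y_\theta-1/t\text{ for all }\theta\}$ decrease to $\{y\}$. For large $t$, Lemma \ref{lem:test} with $N=n$ gives $\ell m\in K_p(H^t)$. Now apply (K2).
\end{proof}

The next lemma is a version of the classical no-retraction argument.

\begin{lem}\label{lem:onto}
Let $p\in\Do$. If $U_p(\partial\Delta)\subseteq\partial\Delta$, then $J_p=\Delta$, $U_p(\Do)=\Do$, and $y^\theta(p)=\delta_\theta$ for all $\theta$.
\end{lem}

\begin{proof}
Suppose $y\in\Do\setminus J_p$. For $\ell\in\Delta$, let $T(\ell)$ be the point at which the ray from $U_p(\ell)$ through $y$ leaves $\Delta$. The map $T:\Delta\to\partial\Delta$ is continuous, so by Brouwer's theorem it has a fixed point $\ell\in\partial\Delta$. Then $y$ lies between $\ell$ and $U_p(\ell)$. Non-decreasing support gives $\supp y\subseteq\supp U_p(\ell)\neq\Theta$, a contradiction.

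Since $J_p$ is closed, $J_p=\Delta$. By hypothesis, preimages of points of $\Do$ lie in $\Do$. By non-decreasing support, the only possible preimage of $\delta_\theta$ in $\Delta$ is $\delta_\theta$.
\end{proof}

For distinct states $i,j$ and $c>0$, define
\begin{align*}
  E_{ij}&:=\{y\in\Delta:\ y_i+y_j=1,\ y_j\le cy_i\},\\
  H^t_{ij}&:=\{y\in\Delta:\ cy_i-y_j+1/t-t(1-y_i-y_j)\ge0\}.
\end{align*}
As $t\to\infty$, the half-spaces $H^t_{ij}$ decrease to the segment $E_{ij}$. Their defining inequalities are strict on $E_{ij}$.

Suppose $U_p(\partial\Delta)\subseteq\partial\Delta$. The set of $k\in\Delta$ with $U_p(k)\in E_{ij}$ is compact, and its members are supported in $\{i,j\}$. By Lemma \ref{lem:onto}, it excludes $\delta_j$ and contains a point other than $\delta_i$. Hence
\[
  R_{ij}(p):=\max\{k_j/k_i:\ U_p(k)\in E_{ij}\}
\]
is positive and finite. We suppress the dependence on $c$.

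\begin{lem}\label{lem:edge}
Suppose $U_p(\partial\Delta)\subseteq\partial\Delta$ for all $p\in\Do$. Suppose also that for every finite $P\subset\Do$ there is $c>0$ such that
\begin{equation}\label{eq:edge}
  R_{ij}(z)\,\ell_j\le R_{ij}(p)\,\ell_i
  \quad\text{whenever }i\neq j,\ \ p,z\in P,\ \ U_p(\ell)=z.
\end{equation}
Then $D$ is divisible, and $U_p$ is a bijection of $\Do$ for each $p\in\Do$.
\end{lem}

\begin{proof}
Let $p,z\in P$. By Lemma \ref{lem:onto}, some $\ell\in\Do$ has $U_p(\ell)=z$. Multiplying \eqref{eq:edge} for $(i,j)$ and for $(j,i)$ gives
\[
  R_{ij}(z)R_{ji}(z)\le R_{ij}(p)R_{ji}(p).
\]
Interchanging $p$ and $z$ gives the reverse inequality. So both instances of \eqref{eq:edge} are equalities, and
\begin{equation}\label{eq:ratio}
  \frac{\ell_j}{\ell_i}=\frac{R_{ij}(p)}{R_{ij}(z)}\quad\text{for every $\ell\in\Do$ with }U_p(\ell)=z.
\end{equation}
Thus $U_p$ is one-to-one on $\Do$, and it is onto by Lemma \ref{lem:onto}.

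Given $p,\ell,m\in\Do$, let $z=U_p(\ell)$, $y=U_z(m)$, and $P=\{p,z,y\}$. Choose $k\in\Do$ with $U_p(k)=y$. By \eqref{eq:ratio},
\[
  \frac{k_j}{k_i}=\frac{R_{ij}(p)}{R_{ij}(z)}\cdot\frac{R_{ij}(z)}{R_{ij}(y)}=\frac{\ell_jm_j}{\ell_im_i}
\]
for all $i\neq j$. So $k$ is proportional to $\ell m$, and $y=U_p(\ell m)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection*{$1\implies2$}

Let $p\in\Do$ and let $\ell,m$ be signals with $\ell m\ne0$. Apply divisibility to $\ell+\one/t$ and $m+\one/t$, and let $t\to\infty$. By admissibility, $U_{U_p(\ell)}(m)=U_p(\ell m)$. A dynamic strategy therefore has the same payoff as the experiment formed by the nonzero products $\ell^sm^{s,t}$. Conversely, an experiment has the same payoff as the dynamic strategy that uses it after an uninformative first step.

\subsubsection*{$2\implies3\implies4$}

Both implications follow from the definitions.

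\subsubsection*{$4\implies1$}

\textit{Step 1: Histories that reveal the state.} Let $p\in\Do$ and $z=U_p(\ell)\in\Do$. We claim that if $\ell m$ is a positive multiple of $\delta_\theta$, then
\begin{equation}\label{eq:triangle}
  U_z(m)\in\conv\{y^\theta(p),\,h(h(p)),\,h(z)\}.
\end{equation}
If not, some $\ip b\cdot$ is positive at $U_z(m)$ and negative at these three points. Let $H=\{y\in\Delta:\ip by\ge0\}$. Lemma \ref{lem:test} with $N=1$ gives $\delta_\theta\in K_p(H)$. By (K1), $y^\theta(p)\in H$, a contradiction.

Now suppose $z=y^\theta(p)\in\Do$, and take $\ell=\delta_\theta$. For $m=\one$, Lemma \ref{lem:test} does not require $h(z)\notin H$, so the same argument places $h(z)$ on the segment $[z,h(h(p))]$. By \eqref{eq:triangle}, $U_z(m)$ then lies on this segment for all $m\in\Do$, and by continuity for all $m\in\Delta$. That is,
\begin{equation}\label{eq:segment}
  y^\theta(p)\in\Do\quad\Longrightarrow\quad J_{y^\theta(p)}\subseteq\bigl[y^\theta(p),\,h(h(p))\bigr].
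\end{equation}

\textit{Step 2: $y^\theta(p)\in\partial\Delta$ for all $p\in\Do$ and all $\theta$.} Suppose instead that $z=y^\theta(p)\in\Do$. By \eqref{eq:segment}, the compact connected set $J_z$ is a segment in $\Do$, possibly a single point. By Lemma \ref{lem:nested}, $J_x$ is a subsegment of $J_z$ for each $x\in J_z$. The length of $J_x$ is continuous in $x$, so some $x\in J_z$ minimizes it. Applying Lemma \ref{lem:nested} at $x$ and using minimality, we get
\[
  J_{x'}=J_x\quad\text{for all }x'\in J_x.
\]
In particular, $h(h(x))\in J_{h(x)}=J_x$. For any state $i$ we have $y^i(x)\in J_x\subset\Do$, so \eqref{eq:segment} at the prior $x$ gives
\[
  J_x=J_{y^i(x)}\subseteq\bigl[y^i(x),\,h(h(x))\bigr]\subseteq J_x.
\]
Thus $y^i(x)$ and $h(h(x))$ are the two endpoints of $J_x$. It follows that $y^i(x)$ is the same for all $i$, contradicting responsiveness at $x$.

\textit{Step 3: $U_p(\partial\Delta)\subseteq\partial\Delta$ for all $p\in\Do$.} Suppose $\ell\in\partial\Delta$ and $z=U_p(\ell)\in\Do$. Fix $j\in\supp\ell$, and let $\theta$ be either $j$ or a state outside $\supp\ell$. For $m=\delta_\theta+\varepsilon\delta_j$, the product $\ell m$ is a positive multiple of $\delta_j$. Letting $\varepsilon\to0$ in \eqref{eq:triangle} gives
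\[
  y^\theta(z)\in\conv\{y^j(p),\,h(h(p)),\,h(z)\}.
\]
The last two points have full support, while $y^\theta(z)\in\partial\Delta$ by Step 2. Hence $y^\theta(z)=y^j(p)$.

So $y^\theta(z)=y^j(z)$ for every $j\in\supp\ell$ and every $\theta\notin\supp\ell$. Both sets of states are nonempty, so all the beliefs $y^\theta(z)$ coincide. This contradicts responsiveness at $z$.

\textit{Step 4: The edge inequalities.} Let $P\subset\Do$ be finite. The beliefs $h(x)$ and $h(h(x))$, for $x\in P$, have full support. Choose $c$ so small that none of them lies in any $E_{ij}$. For large $t$, none lies in any $H^t_{ij}$.

Let $p,z\in P$ and $U_p(\ell)=z$. The signal $m=\delta_i+R_{ij}(z)\delta_j$ satisfies $U_z(m)\in E_{ij}$. Lemma \ref{lem:test} with $N=1$ gives $\ell m\in K_p(H^t_{ij})$ for large $t$, so $\ell m\in K_p(E_{ij})$ by (K2). Every $k\in K_p(E_{ij})$ satisfies $k_j\le R_{ij}(p)k_i$. For $k=\ell m$ this is \eqref{eq:edge}. By Lemma \ref{lem:edge}, $D$ is divisible. \qed

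\subsection{Proof of Corollary \ref{cor:form}}

Statement 4 of Theorem \ref{thm:main} holds, so Steps 3 and 4 above apply. Lemma \ref{lem:onto} gives $D_p(\delta_\theta)=\delta_\theta$. Fix $p^*\in\Do$. By Lemma \ref{lem:edge}, $U_{p^*}$ is a continuous bijection of $\Do$. By invariance of domain (a continuous one-to-one map from an open subset of $\mathbb R^d$ into $\mathbb R^d$ is open), its inverse $F$ is a homeomorphism. Since $p=U_{p^*}(F(p))$, divisibility gives $U_p(\ell)=U_{p^*}(F(p)\ell)$. This is the stated formula. \qed

\subsection{Proofs of Theorem \ref{thm:si} and Corollary \ref{cor:weak}}

Here $D$ is injective, and hence responsive. For $p\in\Do$, let $\varphi_p:J_p\to\Delta$ be the inverse of $D_p$. It is continuous because $\Delta$ is compact.

\begin{lem}\label{lem:affine}
Suppose that for all $p,\ell\in\Do$, with $z=U_p(\ell)$, we have $J_z\subseteq J_p$ and
\begin{equation}\label{eq:affine}
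  \ip{p\ell}m\,\varphi_p(U_z(m))=\sum_\theta p_\theta\ell_\theta m_\theta\,\varphi_p(y^\theta(z))\quad\text{for every signal }m.
\end{equation}
Then $D$ is divisible.
\end{lem}

\begin{proof}
Suppose $\ell\in\partial\Delta$ and $z=U_p(\ell)\in\Do$. By continuity, the inclusion $J_z\subseteq J_p$ and \eqref{eq:affine} hold for this $\ell$ too. Choose $\theta$ with $\ell_\theta=0$. Then \eqref{eq:affine} gives $U_z(\one)=U_z(\one+\delta_\theta)$, contradicting injectivity.

So Lemma \ref{lem:onto} applies at every prior in $\Do$. For $p,\ell\in\Do$ it gives $y^\theta(z)=\delta_\theta$ and $\varphi_p(\delta_\theta)=\delta_\theta$. The right-hand side of \eqref{eq:affine} is then $p\ell m$, and therefore $U_z(m)=U_p(\ell m)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weak}]
Under weak divisibility, $J_z\subseteq J_p$ and $\varphi_p(y^\theta(z))=M\delta_\theta$, so \eqref{eq:affine} holds and Lemma \ref{lem:affine} applies. Conversely, a divisible rule satisfies invariance under no information by Corollary \ref{cor:form}, and we may take $M$ to be the identity.
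\end{proof}

We turn to Theorem \ref{thm:si}. Statement 1 implies statements 2 and 3 by Theorem \ref{thm:main}.

\subsubsection*{$2\implies1$}

Fix $p\in\Do$ and a continuous $f:\Delta\to\mathbb R$. Let $A$ be a finite $\eta$-net in $\Delta$, and let $u(a,\theta)=-\|a-\delta_\theta\|^2$ and $v(a,\theta)=f(a)$. The receiver picks a point of $A$ nearest to her belief. Let $\eta\to0$. By statement 2 and the uniform continuity of $f$, the expectation of $f$ at the final belief under any dynamic strategy is at most its supremum over static experiments.

Taking $f$ to be the distance to $J_p$ shows that all final beliefs lie in $J_p$. Next take $f$ to be a continuous extension to $\Delta$ of plus or minus a coordinate of $\varphi_p$. In a static experiment, $\varphi_p$ recovers the Bayesian posterior and so has mean $p$. Hence $\varphi_p$ of the final belief has mean $p$ under every dynamic strategy.

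Fix $\ell\in\Do$ and $z=U_p(\ell)$. Use $\{\ell,\one-\ell\}$ first, and reveal nothing after $\one-\ell$. Any signal, suitably scaled, can follow $\ell$, so $J_z\subseteq J_p$. Let $\Psi(m)$ be the left-hand side of \eqref{eq:affine}. It is positively homogeneous of degree one, and $\sum_t\Psi(m^t)$ is the same for all experiments $(m^t)_t$. For small signals $m,m'$, compare the experiments
\[
  \{m,\ m',\ \one-m-m'\}\qquad\text{and}\qquad\{m+m',\ \one-m-m'\}.
\]
This gives $\Psi(m+m')=\Psi(m)+\Psi(m')$, which extends to all signals by homogeneity. Thus $\Psi(m)=\sum_\theta m_\theta\Psi(\delta_\theta)$, which is \eqref{eq:affine}. By Lemma \ref{lem:affine}, $D$ is divisible.

\subsubsection*{$3\implies1$}

Assume invariance under no information. By continuity, $U_z(\one)=z$ for every belief $z$ that a first step can produce.

\textit{Step 1: $y^i(p)=\delta_i$ for all $p\in\Do$ and all $i$.} The map $(z,\ell)\mapsto(z,U_z(\ell))$ from $\Do\times\Do$ to itself is continuous and one-to-one. Its image is open by invariance of domain, and it contains the diagonal. So for $z$ near $p$, both $z\in J_p$ and $p\in J_z$.

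By Lemma \ref{lem:nested}, $\conv J_p$ is therefore locally constant in $p$, and hence constant. It is closed and contains every point of $\Do$, so it equals $\Delta$. Thus the extreme point $\delta_i$ lies in $J_p$. By non-decreasing support, its only preimage in $\Delta$ is $\delta_i$.

\textit{Step 2: An inequality for small half-spaces.} Call a closed half-space $H\subseteq\Delta$ an $i$-cap at $p$ if it meets $J_p$ and every signal $k$ with $U_p(k)\in H$ has $k_\theta\le k_i/2$ for all $\theta\neq i$. For such $H$, let
\[
  \rho(H):=\max\{\ip pk/k_i:\ U_p(k)\in H\},
\]
and let $k^*$ be a maximizer with $k^*_i=1$. We claim that
\begin{equation}\label{eq:cap}
  \ip{p\ell}m\le\rho(H)\,\ell_i\quad\text{whenever }z=U_p(\ell)\in\Do,\ \ m\le\one,\ \ U_z(m)\in H.
\end{equation}
Take the two-action environment with $v(a,\theta)=a$ in which action $1$ is chosen exactly on $H$. The $i$-th coordinates of the signals in an experiment sum to one, so the static value is at most $\rho(H)$.

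For small $\varepsilon>0$, the signals $\varepsilon\ell$ and $(1-\varepsilon\ell_i)k^*$ sum to at most $\one$. Complete them to a first experiment. After $\varepsilon\ell$ use an experiment containing $m$, and otherwise reveal nothing. The payoff is at least $\varepsilon\ip{p\ell}m+(1-\varepsilon\ell_i)\rho(H)$. Since the sender does not gain, \eqref{eq:cap} follows.

\textit{Step 3: $U_p(\partial\Delta)\subseteq\partial\Delta$ for all $p\in\Do$.} Suppose $\ell_i=0$ and $z=U_p(\ell)\in\Do$. By Step 1 and compactness, $H=\{y\in\Delta:y_i\ge1-\eta\}$ is an $i$-cap at $p$ for small $\eta>0$. Since $U_z(\delta_i)=\delta_i$, some $m\in\Do$ has $U_z(m)\in H$. Then \eqref{eq:cap} gives $0<\ip{p\ell}m\le0$, a contradiction.

\textit{Step 4: The edge inequalities.} Let $P\subset\Do$ be finite. By Step 1 and compactness, $R_{ij}(x)\to0$ as $c\to0$. Choose $c$ such that $R_{ij}(x)<1/2$ for all $x\in P$ and $i\ne j$.

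Let $p,z\in P$ and $U_p(\ell)=z$. The compact sets $\{k\in\Delta:U_p(k)\in H^t_{ij}\}$ decrease to $\{k\in\Delta:U_p(k)\in E_{ij}\}$. Hence $H^t_{ij}$ is an $i$-cap at $p$ for large $t$, and $\rho(H^t_{ij})\to p_i+p_jR_{ij}(p)$. Applying \eqref{eq:cap} to $m=\delta_i+R_{ij}(z)\delta_j$ and passing to the limit gives
\[
  p_i\ell_i+p_jR_{ij}(z)\ell_j\le\bigl(p_i+p_jR_{ij}(p)\bigr)\ell_i.
\]
This is \eqref{eq:edge}, so $D$ is divisible by Lemma \ref{lem:edge}. \qed

\subsection{Proof of Theorem \ref{thm:pool}}

\subsubsection*{$1\implies2$}

An uninformative first step shows that $\mathcal V^1\subseteq\mathcal V^2$. For the converse, fix a dynamic strategy. For each first-step signal $\ell$, let $z=U_p(\ell)$ and $z^t=U_p(\ell+\one/t)$.

If $z^t$ is absorbing for infinitely many $t$, then $U_{z^t}\equiv z^t$ for those $t$. By continuity, $U_z(m)=z$ whenever $\ell m\ne0$. In this case keep the signal $\ell$.

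Otherwise, consider any second-step signal $m$ with $\ell m\ne0$. For large $t$,
\[
  (\ell+\one/t)(m+\one/t)\in K_p\bigl(U_{z^t}(m+\one/t)\bigr).
\]
By (K2), $\ell m$ is a sum of signals $k$ with $U_p(k)=U_z(m)$. In this case replace $\ell$ by all these summands, taken over all such $m$.

The signals so obtained sum to $\one$. As a static experiment, they induce the same joint distribution of the state and the receiver's final belief as the dynamic strategy, and hence the same payoff.

\subsubsection*{$2\implies3$}

This follows from the definitions.

\subsubsection*{$3\implies1$}

Since $h$ is the identity, Lemma \ref{lem:point} gives, for $p,\ell\in\Do$ and $z=U_p(\ell)$,
\begin{equation}\label{eq:fiber}
  \ell\,K_z(y)\subseteq K_p(y)\quad\text{for all }y\notin\{p,z\}.
\end{equation}

\textit{Claim. If $p,\ell,m\in\Do$, $p$ is not absorbing, and $U_{U_p(\ell)}(m)=p$, then $\ell m$ does not have a unique largest coordinate.}

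Suppose $\theta$ is the unique largest coordinate, and let $z=U_p(\ell)$. Take any $k\in\Do$ with $y:=U_p(k)\notin\{p,z\}$. Applying \eqref{eq:fiber} at $z$ and then at $p$ gives
\[
  \ell m\,K_p(y)\subseteq\ell\,K_z(y)\subseteq K_p(y).
\]
So $(\ell m)^tk\in K_p(y)$ for all powers $t$. After normalization these vectors converge to $\delta_\theta$, and (K1) gives $y=y^\theta(p)$. Thus $U_p$ takes at most three values on the connected set $\Do$, so it is constant. This contradiction proves the claim.

Now let $p,\ell\in\Do$ and suppose $z=U_p(\ell)$ is not absorbing. Then $p$ is not absorbing, since otherwise $z=p$. Let $m\in\Do$ be such that $m$ and $\ell m$ each have a unique largest coordinate. The claim gives $U_z(m)\neq p$. Applied at the prior $z$ with an uninformative first signal, it also gives $U_z(m)\ne z$. By \eqref{eq:fiber}, $\ell m\in K_p(U_z(m))$. Such $m$ are dense, so (K2) extends this to all $m\in\Do$. \qed

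\subsection{Proof of Proposition \ref{prop:tight}}

Each rule below takes full-support priors to full-support beliefs after every signal, so it can be defined arbitrarily at other priors.

\textit{Part 1.} Let $\bar p$ be the uniform belief, and set
\[
  \kappa(\ell):=\frac{\min_\theta\ell_\theta}{\max_\theta\ell_\theta},\qquad U_p(\ell):=\bar p+\kappa(\ell)(p-\bar p).
\]
Stronger evidence pushes this receiver further toward $\bar p$, whatever its direction. The rule is admissible, with $U_p(\one)=p$ and $U_p(\delta_\theta)=\bar p$. For $\ell,m\in\Do$, two steps lead to $\bar p+\tau(p-\bar p)$, where $\tau=\kappa(\ell)\kappa(m)\le\kappa(\ell m)$. The inequality is strict if $\ell$ is not constant and $\ell m$ is. Taking $p\neq\bar p$ shows that the rule is not divisible.

By Theorem \ref{thm:pool}, it remains to write $\ell m$ as a sum of signals $k$ with $\kappa(k)=\tau$. If $\tau=1$, take $k=\ell m$. If $\tau<1$, a positive multiple of $\ell m$ lies in the cube $[\tau,1]^\Theta$ and is a convex combination of its vertices. Every nonconstant vertex has $\kappa=\tau$. The two constant vertices are multiples of the sum of the $n$ vertices with exactly one coordinate equal to $1$.

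\textit{Part 2.} Let $\Theta=\{0,1\}$, identify beliefs with the probability of state $1$, and put $\xi(\ell):=\ell_1/(\ell_0+\ell_1)$. Let $U_p(\ell)=2/3$ if $\xi(\ell)$ is irrational or equal to $1$, and $U_p(\ell)=1/3$ otherwise. The rule is responsive and has non-decreasing support. It is not divisible, because an uninformative second signal always leads to $1/3$.

No static or dynamic strategy earns more than
\[
  \sum_\theta p_\theta\max_{y\in\{1/3,\,2/3\}}v(\hat a(y),\theta).
\]
Both level sets of $U_p$ are dense. So for each $\theta$ we can choose a signal arbitrarily close to $\delta_\theta$ that leads to the maximizing belief for $\theta$. After rescaling, the two signals form an experiment whose payoff is arbitrarily close to the bound. The rule ignores the prior, so the same experiment works in the second step.

\textit{Part 3.} With the same notation, let $U_p(\ell)=\frac14+\frac12\xi(\ell)$. The rule is admissible and injective, and it ignores the prior. It is not divisible, because an uninformative second signal always leads to $1/2$.

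Consider a state-independent environment with two actions. We may assume that the sender strictly prefers one of them. If no signal induces that action, or if $\one$ does, the static and dynamic values are clearly equal. Otherwise, after relabeling the states, the signals that induce it are those with $m_0\le\gamma m_1$, for some $\gamma\in[0,1)$.

Every experiment then induces the action with probability at most $\gamma$ in state $0$. The experiment $\{(\gamma,1),(1-\gamma,0)\}$ attains this bound and induces the action surely in state $1$. It is thus optimal in both states at once. Since the first signal does not affect the final belief, the two values are equal. \qed

\subsection{Proof of Proposition \ref{prop:prior}}

Suppose the sender does not gain in any environment with prior $p$ and $n+1$ actions. Let $\ell$ be a signal with $z=U_p(\ell)\in\Do$. By injectivity, each cone $K_p(y)$ is at most a single ray, and Lemma \ref{lem:point} applies to all but at most two $m\in\Delta$. By continuity,
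\begin{equation}\label{eq:oneprior}
  U_z(m)=U_p(\ell m)\quad\text{whenever }\ell m\neq0.
\end{equation}
If $\ell_\theta=0$ for some $\theta$, this gives $U_z(\one)=U_z(\one+\delta_\theta)$, contradicting injectivity. So $U_p(\partial\Delta)\subseteq\partial\Delta$. By Lemma \ref{lem:onto}, every $z\in\Do$ equals $U_p(\ell)$ for some $\ell\in\Do$. For $m,m'\in\Do$, three applications of \eqref{eq:oneprior} now give
\[
  U_{U_z(m)}(m')=U_{U_p(\ell m)}(m')=U_p(\ell mm')=U_z(mm').
\]
Hence $D$ is divisible, a contradiction. \qed

\end{document}
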